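# A short proof of well-posedness for the Muskat problem with surface tension in subcritical $W^s_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A.-V. Matioc and B.-V. Matioc proved that the two-dimensional Muskat problem with surface tension and general viscosities defines a smoothing semiflow on $W^s_p(\mathbb R)$ for all $1<p<\infty$ and $1+1/p<s<2$. We give a short proof of their full theorem. The Cauchy operator of the interface is a compact perturbation of its flat counterpart, by an absolutely convergent integral formula. The resolvent of the quasilinear operator is then given by a Neumann series. The proof uses no partition of unity, and its only singular integral estimates are for Fourier multipliers.

## 1. Introduction

Write $W^t=W^t_p(\mathbb R)$ and $\tau_yu=u(\cdot-y)$. For a real function $f$ put
$$m_y=\frac{f-\tau_yf}{y}=\int_0^1\tau_{ty}f'\,dt ,$$
and, as in [MM23, §2],
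$$\mathbb A(f)^*u=\frac1\pi\,\mathrm{PV}\!\int_{\mathbb R}\frac{m_y-\tau_yf'}{1+m_y^2}\,\tau_yu\,\frac{dy}y,\qquad 
\mathbb B(f)^*u=-\frac1\pi\,\mathrm{PV}\!\int_{\mathbb R}\frac{1+m_y\tau_yf'}{1+m_y^2}\,\tau_yu\,\frac{dy}y .$$
Let $a_\mu\in(-1,1)$, $b_\mu,\sigma>0$ and $\Theta\in\mathbb R$. The Muskat problem with surface tension is
$$\partial_tf=-(\mathbb B(f)^*\vartheta)',\qquad (1+a_\mu\mathbb A(f)^*)\vartheta=b_\mu\Big(\frac{\sigma f''}{(1+f'^2)^{3/2}}-\Theta f\Big),\qquad f(0)=f_0, \tag{1}$$
where $\vartheta(t)\in L_p$ for $t>0$. Hölder continuity in time is always meant locally.

**Theorem 1** ([MM23, Theorem 1.1]). *Let $1<p<\infty$, $1+1/p<\bar s<s<2$ and $0<\zeta\le(s-\bar s)/3$. For each $f_0\in W^s$, problem (1) has a unique maximal solution $f=f(\cdot\,;f_0)$ with*
$$f\in C([0,T^+),W^s)\cap C((0,T^+),W^{\bar s+1})\cap C^1((0,T^+),W^{\bar s-2})\cap C^\zeta([0,T^+),W^{\bar s}),$$
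*where $T^+=T^+(f_0)\in(0,\infty]$. The map $(t,f_0)\mapsto f(t;f_0)$ is a semiflow on $W^s$, and it is smooth on the open set $\{(t,f_0):0<t<T^+(f_0)\}$. Moreover,*
$$f\in C^\infty((0,T^+)\times\mathbb R)\cap C^\infty((0,T^+),W^k)\quad\text{for all }k\in\mathbb N. \tag{2}$$

### Previous work

Earlier results cover $H^s$ with $2<s<3$ [M18], $H^s(\mathbb R^d)$ with $s>1+d/2$ [N20], and $W^s_p$ with $p\le2$ and $a_\mu=0$ [MM21]. More recently, Chen, Hu and Nguyen [CHN26] treated $H^1$ data whose gradient has a logarithmic modulus of continuity, in any dimension, by Schauder estimates and freezing of coefficients. Their result allows rougher data but does not contain Theorem 1.

The only proof of Theorem 1 that I know is the original one. Its method of multilinear estimates and localization remains in use, for example in [MW25].

### What is new

The contribution of this paper is the proof. Like [MM23], it rests on Amann's general theorem for quasilinear parabolic equations. Every step specific to the Muskat problem is replaced and proved in full.

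| Step | In [MM23] | Here |
|---|---|---|
| Bounds and smoothness of $\mathbb A^*,\mathbb B^*$ | Estimates from [AM22] for a family of multilinear singular integrals, which include the Coifman–McIntosh–Meyer theorem | One absolutely convergent integral, which also gives compactness (§3) |
| Inverting $1+a_\mu\mathbb A^*$ | Duality and [AM22] for $p\le2$, localization for $p>2$, and a further argument for $W^{s-1}$ | The Fredholm alternative and Cauchy's theorem, for all these spaces at once (§4) |
| Analytic semigroup | Freezing of coefficients, three imported localization lemmas, and patching as in [MM21] | A Neumann series (§5) |
| Smoothing | A second well-posedness theory in $W^3\hookrightarrow L_p$, and comparison of existence times | One translation parameter in the original spaces (§6) |

The main new steps are formula (7), read in the algebra $W^{\bar s-1}$, and the power estimate (12).

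Several underlying ideas are classical. Compactness of double layer potentials on bounded $C^1$ boundaries is due to [FJR78], and [PPV17] has a related $L_p$ result for Cauchy integrals on graphs. The identity in §4 is a Rellich identity, as used in [V84, M18]. Compact perturbations of generators appear in [DS88]. The parameter trick is Angenent's [An90], and it was applied to the Muskat problem in [M18].

## 2. Standard tools

Fix
$$r=\bar s-1,\qquad \delta=r-1/p\in(0,1),\qquad X=W^r,$$
with norm $\|u\|_X=\|u\|_p+\big(\int\|\tau_yu-u\|_p^p\,|y|^{-1-rp}dy\big)^{1/p}$. The function $f$ is always real. Other spaces and operators are complexified when needed.

**Function spaces** (see [T78]). The spaces $W^t$ are reflexive, contain $C_c^\infty$ densely, and carry a strongly continuous isometric translation group. For $t_0\ne t_1$ we have $(W^{t_0},W^{t_1})_{\theta,p}=W^t$ whenever $t=(1-\theta)t_0+\theta t_1\notin\mathbb Z$. Also $X\hookrightarrow C_0(\mathbb R)$ and
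$$\|\tau_yu-u\|_\infty\le C|y|^\delta\|u\|_X,\qquad \|uv\|_X\le\|u\|_\infty\|v\|_X+\|u\|_X\|v\|_\infty. \tag{3}$$

Thus $X_1=\mathbb C\oplus X$ is a unital Banach algebra, up to an equivalent norm. If $u\in X_1$ and $|u|\ge\varepsilon>0$, then $1/u\in X_1$, with norm bounded in terms of $\varepsilon$ and $\|u\|_{X_1}$. This holds because $1/z$ is Lipschitz on $\{|z|\ge\varepsilon\}$. In particular, the spectrum of $u$ is the closure of its range.

**Multipliers.** By Mikhlin's theorem and interpolation, a symbol with $|a(\xi)|+|\xi a'(\xi)|\le M$ for $\xi\neq0$ defines an operator of norm at most $CM$ on $W^t$ and on $L_q$, $1<q<\infty$. The operator $(1-\partial_x^2)^{k/2}:W^{t+k}\to W^t$ is an isomorphism.

Let $Hu=\frac1\pi\mathrm{PV}\int\tau_yu\,\frac{dy}y$ be the Hilbert transform. Then $|D|=\partial_xH$ has symbol $|\xi|$. The Poisson kernel and its conjugate,
$$P(y)=\frac1{\pi(1+y^2)},\qquad Q(y)=\frac y{\pi(1+y^2)},$$
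satisfy $Q*u=H(P*u)$ for $u\in L_q$.

**Parabolic theory.** Let $E_1\hookrightarrow E_0$ be densely embedded Banach spaces, and put $E_\theta=(E_0,E_1)_{\theta,p}$. Call $L\in\mathcal L(E_1,E_0)$ a *generator* if, for all $\lambda$ in some right half-plane, $\lambda-L$ is bijective and
$$\|(\lambda-L)^{-1}\|_{\mathcal L(E_0)}\le C/|\lambda|.$$
Equivalently, $L$ with domain $E_1$ generates a strongly continuous analytic semigroup on $E_0$ [A95, §I.1.2].

**Theorem A** (Amann [A93, §12]). *Let $0<\beta<\alpha<1$ and $\Psi\in C^\infty(E_\beta,\mathcal L(E_1,E_0))$. Suppose that every $\Psi(v)$ is a generator.*

*(i) For $v_0\in E_\alpha$, the problem $\dot v=\Psi(v)v$, $v(0)=v_0$, has a maximal solution in*
$$C([0,T^+),E_\alpha)\cap C((0,T^+),E_1)\cap C^1((0,T^+),E_0)\cap C^{\alpha-\beta}([0,T^+),E_\beta).$$
*Every solution with this regularity, with any positive Hölder exponent in place of $\alpha-\beta$, is a restriction of it. The maximal solutions form a semiflow on $E_\alpha$. In particular, $(t,v_0)\mapsto v(t;v_0)$ is continuous and its domain is open in $[0,\infty)\times E_\alpha$.*

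*(ii) This map into $E_\alpha$ is smooth where $t>0$.*

Part (i) is proved in [MW20, Theorem 1.1]. For (ii), see [MW20, Remark 1.2(iii)] and [A88, Theorem 11.3]. Both parts are also used in [MM23]. Since [MW20] states (ii) without proof, the appendix derives it from (i).

## 3. Compactness

Define
$$K(f)u=\int_{\mathbb R}k_y\,\tau_yu\,dy,\qquad k_y=\frac{m_y-\tau_yf'}{\pi y\,(1+im_y)}=\frac i\pi\,\partial_y\log(1+im_y).$$
The last equality follows from $\partial_ym_y=(\tau_yf'-m_y)/y$. Taking real and imaginary parts of the kernel gives
$$K(f)=\mathbb A(f)^*-i\,(\mathbb B(f)^*+H). \tag{4}$$

**Proposition 2.** *Let $Y=X$, or $Y=L_q$ with $1<q<\infty$. Then $K:W^{r+1}\to\mathcal L(Y)$ is real-analytic, and each $K(f)$ is compact. By (4), the same holds for $\mathbb A(f)^*$ and $\mathbb B(f)^*+H$.*

**Proof.** *Step 1: a space of kernels.* Let $Z$ be the Banach space of continuous maps $c:\mathbb R\setminus\{0\}\to X$ with
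$$\|c\|_Z=\sup_{y\ne0}\Big((|y|+y^2)\|c_y\|_X+|y|^{1-\delta}\|c_y\|_\infty\Big)<\infty .$$
The function $w(y)=\min(|y|^{\delta-1},y^{-2})$ is integrable, and
$$\|c_y\|_\infty\le Cw(y)\|c\|_Z,\qquad \|c_y(\tau_yu-u)\|_Y\le Cw(y)\|c\|_Z\|u\|_Y. \tag{5}$$
The first bound is immediate, and it gives the second for $Y=L_q$. For $Y=X$, (3) bounds the left side of the second by
$$C\big(\|c_y\|_\infty+\min(|y|^\delta,1)\|c_y\|_X\big)\|u\|_X,$$
which proves (5).

*Step 2: removing the tail of $k$.* Put $c_y=k_y+Q(y)\tau_yf'$. Then
$$c_y=(1+im_y)^{-1}\big(\ell_y+iQ(y)\,m_y\,\tau_yf'\big), \tag{6}$$
where
$$\ell_y=\frac{m_y-\tau_yf'}{\pi y}+Q(y)\tau_yf'=\frac{m_y}{\pi y}-\frac{P(y)}y\,\tau_yf'.$$
The two formulas for $m_y$ and (3) give
$$\|m_y\|_X\le\min\Big(\|f'\|_X,\frac{2\|f\|_X}{|y|}\Big),\qquad \|m_y-\tau_yf'\|_\infty\le C|y|^\delta\|f'\|_X.$$
Use the first expression for $\ell_y$ when $|y|\le1$ and the second when $|y|\ge1$. This shows that $f\mapsto\ell$ is a bounded linear map $W^{r+1}\to Z$. Likewise $f\mapsto(Q(y)m_y\tau_yf')_y$ is a bounded quadratic map into $Z$.

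The Banach algebra $C_b(\mathbb R,X_1)$ acts boundedly on $Z$ by multiplication, and $f\mapsto m$ is bounded and linear into this algebra. Since $|1+im_y|\ge1$, the element $1+im$ is invertible there, by §2. Inversion is analytic, so (6) shows that $f\mapsto c\in Z$ is real-analytic.

*Step 3: cancellation.* For fixed $x$, the function $y\mapsto\log(1+im_y(x))$ is continuous, is $C^1$ away from $0$, and vanishes at $\pm\infty$. The function $y\mapsto k_y(x)$ is integrable, by (5) and Hölder's inequality. Hence $\int k_y(x)\,dy=0$, that is, $\int c_y\,dy=Q*f'$. Therefore, almost everywhere,
$$\begin{aligned}K(f)u&=\int c_y\,\tau_yu\,dy-Q*(f'u)\\&=\int c_y\,(\tau_yu-u)\,dy+(Q*f')\,u-Q*(f'u).\end{aligned} \tag{7}$$
By (5), the last integral converges absolutely in $Y$ and defines a bounded linear map from $c\in Z$ to $\mathcal L(Y)$. The other two terms define a bounded linear map from $f\in W^{r+1}$ to $\mathcal L(Y)$. So $K$ is real-analytic.

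*Step 4: compactness.* For $e\in L_1(\mathbb R,X)$ let $I_eu=\int e_y\tau_yu\,dy$. Then $\|I_e\|_{\mathcal L(Y)}\le C\|e\|_{L_1(\mathbb R,X)}$. If $e_y=\varphi(y)\chi$ with $\varphi,\chi\in C_c^\infty$, then $I_eu=\chi\,(\varphi*u)$, and $I_e$ is compact by Arzelà–Ascoli. Finite sums of such kernels are dense in $L_1(\mathbb R,X)$, so every $I_e$ is compact.

Let $f\in C_c^\infty$. Then $\|m_y-\tau_yf'\|_X\le|y|\,\|f''\|_X$, so $\|c_y\|_X$ is bounded near $0$ and $c\in L_1(\mathbb R,X)$. The first line of (7) reads
$$K(f)=I_c-HI_e,\qquad e_y=P(y)\tau_yf'.$$
Thus $K(f)$ is compact. The general case follows by density and the continuity of $K$. ∎

## 4. Invertibility

**Proposition 3.** *Let $f\in W^{r+1}$, let $Y$ be as in Proposition 2, and let $\lambda\in\mathbb R$ with $|\lambda|>1$. Then $\lambda-\mathbb A(f)^*$ is invertible on $Y$.*

**Proof.** Put $S=iH+K(f)=\mathbb A(f)^*-i\,\mathbb B(f)^*$. We claim that
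$$\int_{\mathbb R}(Su\pm u)^2\,(1+if')\,dx=0\qquad\text{for all }u\in L_2. \tag{8}$$
By Proposition 2 and density, we may assume $f,u\in C_c^\infty$. Let $z(x)=x+if(x)$ and
$$F(\eta)=\frac1{\pi i}\int_{\mathbb R}\frac{u(x)z'(x)}{z(x)-\eta}\,dx.$$
This function is holomorphic off the smooth curve $z(\mathbb R)$ and is $O(1/|\eta|)$ at infinity. By the Plemelj formulas [Mu53], it extends continuously to the curve from above and from below, with boundary values
$$\frac i\pi\,\mathrm{PV}\!\int\frac{1+i\tau_yf'}{1+im_y}\,\tau_yu\,\frac{dy}y\ \pm u=Su\pm u.$$
Cauchy's theorem for $F^2$ on each side of the curve gives (8).

Suppose that $\mathbb A(f)^*u=\lambda u$ for some real $u\in L_2\setminus\{0\}$. Put $v=-\mathbb B(f)^*u$, so that $Su\pm u=(\lambda\pm1)u+iv$. The real part of (8) says that $\lambda+1$ and $\lambda-1$ are the roots of
$$t\mapsto t^2\|u\|_2^2-2t\int f'uv\,dx-\|v\|_2^2 .$$
Their product is $\lambda^2-1=-\|v\|_2^2/\|u\|_2^2\le0$, a contradiction. So $\lambda-\mathbb A(f)^*$ is injective on $L_2$.

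The operator $\mathbb A(f)^*$ is compact on $Y$ and on $L_2$, hence on $Y\cap L_2$. By the Fredholm alternative, $\lambda-\mathbb A(f)^*$ maps $Y\cap L_2$ onto itself. On $Y$ it is therefore a Fredholm operator of index zero with dense range, and so it is invertible. ∎

## 5. Generation

After rescaling $t$, $\vartheta$ and $\Theta$, we may assume $b_\mu=\sigma=1$. Set $E_0=W^{r-1}$ and $E_1=W^{r+2}$. For $f\in W^{r+1}$ and $h\in E_1$ define
$$g=1-(1+f'^2)^{-3/2},\qquad G=-\mathbb B(f)^*(1+a_\mu\mathbb A(f)^*)^{-1},$$
$$\Phi(f)h=\partial_xG\big((1-g)h''-\Theta h\big).$$
The spectrum of $1+f'^2$ in $X_1$ lies in $[1,\infty)$. By the holomorphic functional calculus, $f\mapsto g\in X$ is real-analytic. With Propositions 2 and 3, this shows that
$$\Phi:W^{r+1}\to\mathcal L(E_1,E_0)\quad\text{is real-analytic.} \tag{9}$$

**Proposition 4.** *For $f\in W^{r+1}$ and $\gamma\in\mathbb R$, the operator $L=\Phi(f)+\gamma\partial_x$ is a generator.*

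We treat $L$ as a perturbation of $-|D|^3$. The perturbation need not be small. However, $\rho:=\|g\|_\infty<1$, and this makes a high power of the resolvent error small.

**Proof.** The operator
$$G-H=-\big(\mathbb B(f)^*+H+a_\mu H\mathbb A(f)^*\big)(1+a_\mu\mathbb A(f)^*)^{-1}$$
is compact on $X$. Hence
$$L=-|D|^3+|D|\,g\,|D|^2+V_1+V_2,$$
where $V_1=\partial_x(G-H)(1-g)\partial_x^2:E_1\to E_0$ is compact and $V_2=\partial_x(\gamma-\Theta G)\in\mathcal L(X,E_0)$.

For $\operatorname{Re}\lambda\ge1$ let $R=(\lambda+|D|^3)^{-1}$. Below, constants are independent of $\lambda$ and $n$, and $o(1)$ refers to operator norms as $|\lambda|\to\infty$ in this half-plane. Since $|\lambda+|\xi|^3|\ge\max(|\lambda|,|\xi|^3)$, Mikhlin's theorem gives
$$|\lambda|\,\|R\|_{\mathcal L(E_0)}+\|R\|_{\mathcal L(E_0,E_1)}\le C. \tag{10}$$
Thus $(\lambda-L)R=1-T$, where
$$T=|D|\,g\,|D|^2R+(V_1+V_2)R$$
is bounded in $\mathcal L(E_0)$ uniformly in $\lambda$.

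*Step 1: $(V_1+V_2)R=o(1)$.* Let $(u_j)$ be bounded in $E_0$ and let $|\lambda_j|\to\infty$. By (10), $R_{\lambda_j}u_j$ is bounded in $E_1$ and tends to $0$ in $E_0$. It therefore tends to $0$ weakly in the reflexive space $E_1$, and strongly in $X$ by interpolation. So its images under $V_1$ and $V_2$ tend to $0$ in $E_0$.

*Step 2: $N=|D|^3R$ almost commutes with $g$.* The symbol of $1-N$ is $a(\varepsilon\xi)$, where
$$\varepsilon=|\lambda|^{-1/3},\qquad a(\xi)=\frac{\omega}{\omega+|\xi|^3},\qquad\omega=\frac\lambda{|\lambda|}.$$
We have $a\in C^2$ and $\|a\|_1+\|a''\|_1\le C$. So $(1-N)u=\int\check a(y)\,\tau_{\varepsilon y}u\,dy$ with $|\check a(y)|\le C/(1+y^2)$. It follows that
$$(Ng-gN)u=\int\check a(y)\,(g-\tau_{\varepsilon y}g)\,\tau_{\varepsilon y}u\,dy.$$
Since $X$ is an algebra, dominated convergence gives
$$\|Ng-gN\|_{\mathcal L(X)}\le C\int\frac{\|g-\tau_{\varepsilon y}g\|_X}{1+y^2}\,dy=o(1). \tag{11}$$

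*Step 3: powers.* By (3), $\|g^n\|_X\le n\rho^{n-1}\|g\|_X$. The symbol $\nu=|\xi|^3/(\lambda+|\xi|^3)$ of $N$ satisfies
$$|\nu|\le1,\qquad|\xi\nu'|=3|\nu(1-\nu)|\le3.$$
Mikhlin's theorem applied to $\nu^{n-1}$ gives $\|N^{n-1}\|_{\mathcal L(X)}\le Cn$.

For each fixed $n\geq2$, Step 1 and (11) yield
$$T^n=|D|\,(gN)^{n-1}g\,|D|^2R+o(1)=|D|\,g^nN^{n-1}\,|D|^2R+o(1).$$
Here $|D|^2R:E_0\to X$ and $|D|:X\to E_0$ are uniformly bounded. Therefore
$$\limsup_{|\lambda|\to\infty}\|T^n\|_{\mathcal L(E_0)}\le Cn^2\rho^{n-1}. \tag{12}$$

Fix $n$ so that the right side is less than $1/2$. For large $\operatorname{Re}\lambda$ we then have $\|T^n\|\le1/2$. Hence
$$(1-T)^{-1}=(1+T+\dots+T^{n-1})(1-T^n)^{-1}$$
exists and is uniformly bounded. So $\lambda-L:E_1\to E_0$ has the inverse $R(1-T)^{-1}$, whose norm in $\mathcal L(E_0)$ is at most $C/|\lambda|$ by (10). ∎

## 6. Proof of Theorem 1

Let $f(t)\in E_1=W^{\bar s+1}$. By Proposition 3, the second equation in (1) has exactly one solution $\vartheta(t)\in L_p$, and this solution lies in $X$. So (1) is equivalent to
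$$\dot f=\Phi(f)f,\qquad f(0)=f_0.$$

Take $\beta=2/3$ and $\alpha=(2+s-\bar s)/3<1$. Then $E_\beta=W^{\bar s}$, $E_\alpha=W^s$ and $\alpha-\beta=(s-\bar s)/3\ge\zeta$. By (9) and Proposition 4, Theorem A applies. It gives every assertion except (2).

To prove (2), apply Theorem A in the spaces $\mathbb R\times E_j$ to
$$\dot\gamma=0,\qquad \dot u=\Phi(u)u+\gamma u'. \tag{13}$$
The operator $\operatorname{diag}(0,\Phi(u)+\gamma\partial_x)$ is smooth in $(\gamma,u)$, and it is a generator by Proposition 4.

Let $f=f(\cdot\,;f_0)$ and $\gamma\in\mathbb R$, and put $u(t)=\tau_{-\gamma t}f(t)$. Since $\Phi(\tau_yf)\tau_y=\tau_y\Phi(f)$, the pair $(\gamma,u)$ solves (13) on $[0,T^+(f_0))$ with initial value $(\gamma,f_0)$.

This solution belongs to the uniqueness class of Theorem A. Its continuity and differentiability follow from those of $f$, the strong continuity of translations, and $\partial_x\in\mathcal L(E_1,E_0)$. Its Hölder continuity in $W^{\bar s}$ follows from that of $f$ and the interpolation estimate
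$$\|\tau_yh-h\|_{W^{\bar s}}\le C\|\tau_yh-h\|_p^{1-\bar s/s}\,\|h\|_{W^s}^{\bar s/s}\le C|y|^{1-\bar s/s}\|h\|_{W^s}.$$

By Theorem A(ii), the map $(t,\gamma)\mapsto f(t,\cdot+\gamma t)\in W^s$ is therefore smooth on $(0,T^+)\times\mathbb R$. Substituting $\gamma=y/t$, we find that
$$(t,y)\mapsto f(t,\cdot+y)\in W^s\quad\text{is smooth on }(0,T^+)\times\mathbb R .$$
Evaluation at $x=0$ gives $f\in C^\infty((0,T^+)\times\mathbb R)$. Differentiating $k$ times in $y$ at $y=0$ gives $\partial_x^kf\in C^\infty((0,T^+),W^s)$ for every $k$. This proves (2). ∎

## Appendix. Part (ii) of Theorem A follows from part (i)

This is the usual difference-quotient argument from ordinary differential equations.

It suffices to show that the time-one map $\Pi:v_0\mapsto v(1;v_0)$ is smooth for every problem covered by Theorem A. Indeed, the time-one map of the system $\dot\mu=0$, $\dot v=e^\mu\Psi(v)v$ sends $(\log t,v_0)$ to $(\log t,v(t;v_0))$.

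Consider the system
$$\dot v=\Psi(v)v,\qquad \dot w=\Psi(v+\varepsilon w)w+\Big(\int_0^1\Psi'(v+\theta\varepsilon w)[w]\,d\theta\Big)v,\qquad\dot\varepsilon=0 .$$
Its operator matrix is smooth and triangular, with generators on the diagonal. Back substitution in the resolvent equation shows that it is a generator, so (i) applies.

Let $v_0$ lie in the domain of $\Pi$. The solution starting at $(v_0,0,0)$ is $(v,0,0)$. Hence the $w$-component $\Pi_1$ of the time-one map of this system is defined and continuous near $(v_0,0,0)$. For any solution of the system, both $v$ and $v+\varepsilon w$ solve the original equation. Uniqueness gives, for $(u,h,\varepsilon)$ near $(v_0,0,0)$,
$$\Pi(u+\varepsilon h)-\Pi(u)=\varepsilon\,\Pi_1(u,h,\varepsilon).$$
So the directional derivative $d\Pi(u)h=\Pi_1(u,h,0)$ exists and is jointly continuous for small $h$. By homogeneity, it exists and is jointly continuous for all $h$.

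Now $\Pi_1$ is itself a component of a time-one map of the same type. By induction, all iterated directional derivatives $d^k\Pi(u)(h_1,\dots,h_k)$ exist and are jointly continuous, hence multilinear. Continuity at $h_1=\dots=h_k=0$ bounds their operator norms locally in $u$. Taylor's formula then shows that $\Pi$ is $C^\infty$ in the Fréchet sense. ∎
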